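\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Gnp}{G_{n,p}^{(r)}}
\newcommand{\Kst}{K_{s,t}^{(r)}}

\title{Random Tur\'an theorem for expansions of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Kst$ be the $r$-uniform expansion of $K_{s,t}$, where $t\ge s\ge2$. Nie and Spiro showed that for $r\ge 2s/3+2$ the size of a largest $\Kst$-free subgraph of the random hypergraph $\Gnp$ passes through three regimes as $p$ grows. We find how large $r$ must be for this to happen. When $t$ is large in terms of $s$, it happens if and only if $\binom r2>s$, and for every $t\ge s$ it happens once $\binom{r-1}2>s$. In these cases, for $r\ge4$, we also find the leading constant in the dense regime. For $\binom r2\le s$ and large $t$ we exhibit an additional regime, and determine the answer up to polylogarithmic factors outside one short interval of values of $p$.

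The main tool is a balanced supersaturation theorem which, following Mubayi and Yepremyan, depends on the codegrees of the host. We use the degrees of sets of all sizes to select a link in which to look for complete bipartite graphs.
\end{abstract}

\section{Introduction}
For $r$-uniform hypergraphs ($r$-graphs) $G$ and $F$, let $\ex(G,F)$ be the largest number of edges in a subgraph of $G$ with no copy of $F$. When $G$ is complete on $n$ vertices this is the Tur\'an number $\ex(n,F)$. We consider the host $\Gnp$, in which each $r$-subset of $[n]$ is an edge with probability $p=p(n)$, independently. A statement holds a.a.s.\ if its probability tends to $1$. We write $f\ll g$ if $f/g\to0$. We write $f\lesssim g$ if $f\le(\log n)^Cg$ for large $n$, where $C$ depends only on $F$, and $f\approx g$ if $f\lesssim g\lesssim f$.

When $F$ is not $r$-partite, the typical value of $\ex(\Gnp,F)$ was found by Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. The $r$-partite case is much less understood. For graphs, Morris and Saxton~\cite{MS} treated even cycles and complete bipartite graphs. For $r\ge3$ most work concerns \emph{expansions}: the expansion of a graph is the $r$-graph obtained by giving each edge $r-2$ new vertices of its own. Mubayi and Yepremyan~\cite{MY} studied expansions of even cycles, and their problem was solved for $r\ge4$ in~\cite{MY2,Nie}. Nie and Spiro~\cite{NS1} then studied general expansions of large uniformity.

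Our subject is the expansion $\Kst$ of $K_{s,t}$. Throughout, $t\ge s\ge2$, $r\ge3$ and
$$\mu=2-\frac{s+t-2}{st-1},\qquad R=\binom r2.$$
There are three simple ways to find a $\Kst$-free subgraph of $\Gnp$. For small $p$ one can keep almost every edge. For larger $p$ one can sparsify to about $n^\mu$ edges and then destroy the remaining copies. Finally, one can keep all edges through one vertex. Nie and Spiro proved that nothing does substantially better if $r$ is large enough.

\begin{theorem}[\cite{NS2}]\label{thm:NS}
If $r\ge 2s/3+2$ and $p\gg n^{-r}$, then a.a.s.
\begin{equation}\label{eq:three}
\ex(\Gnp,\Kst)\approx\min\big\{pn^r,\ \max\{n^\mu,\,pn^{r-1}\}\big\}.
\end{equation}
\end{theorem}

Some condition on $r$ is necessary. The $r$-cliques of a $K_{s,t}$-free graph form a $\Kst$-free $r$-graph, and for large $t$ there can be $\Omega(n^{r-R/s})$ of them~\cite{AS,KMV3}. So \eqref{eq:three} fails when $R<s$. This leaves open where, between about $\sqrt{2s}$ and $2s/3+2$, the formula starts to hold, and what replaces it before that point.

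A related problem is to count $F$-free $r$-graphs. The order of magnitude of the logarithm of this number is known for a large class of $F$~\cite{BNS,FMS}. Jiang and Longbrake~\cite{JL} obtained asymptotics, along with sharp random Tur\'an results, for a class of hypertrees, and~\cite{BGM} treats linear cycles. The $r$-graph $\Kst$ can be a hypertree only if $r>s$.

In this paper we show that the threshold for \eqref{eq:three} is $R>s$ when $t$ is large. We build on the key idea of~\cite{MY}: regularise the codegrees of the host, find well distributed copies of a graph in its shadow, and extend them using those codegrees. The new step handles hosts whose shadow is too sparse for this. We regularise the degrees of sets of every size, and show that for some $j$ the links of $j$-sets contain well distributed copies of $K_{s-j,t}$. This is a balanced version of the induction through links that bounds the number of cliques in a $K_{s,t}$-free graph~\cite{AS,KMV3}.

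\section{Main result}

\begin{theorem}\label{thm:A}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\binom{r-1}2>s$, which is the case if $r\ge\sqrt{2s}+2$;
\item[(b)] $\binom r2>s$ and $t\ge rs$;
\item[(c)] $(r,s)\in\{(3,2),(4,3)\}$ and $t\ge3$.
\end{itemize}
Then there is a constant $C$ such that a.a.s.
$$\ex(\Gnp,\Kst)\ \begin{cases}
=(1+o(1))p\binom nr,&\text{if } n^{-r}\ll p\ll n^{\mu-r},\\
\approx n^\mu,&\text{if } n^{\mu-r}/\log n\le p\le n^{\mu-r+1}(\log n)^C,\\
=\Theta(pn^{r-1}),&\text{if } p\ge n^{\mu-r+1}(\log n)^C.
\end{cases}$$
If moreover $r\ge4$, then the value in the last range is $(s-1+o(1))p\binom n{r-1}$, and the number of $\Kst$-free $r$-graphs on $[n]$ is $2^{(s-1+o(1))\binom n{r-1}}$.
\end{theorem}

Conditions (a) and (c) include every case of Theorem~\ref{thm:NS}. We claim no novelty for $p=1$, which is within reach of the methods of~\cite{AS,KMV1}. For the remaining values of $r$, put
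$$\alpha_1=\frac{s-r+1}{st-r+1},\qquad p_2=n^{2-r+(R-1)/s},\qquad p_1=p_2\,n^{-\alpha_1(R+s-1)/s}.$$

\begin{theorem}\label{thm:B}
If $\binom r2\le s$ and $t>(s-1)!$, then a.a.s.
$$\ex(\Gnp,\Kst)\approx\begin{cases}
\min\{pn^r,n^\mu\},&\text{if } n^{-r}\ll p\le p_1n^{-2r/t},\\
n^{2-1/s}(p/p_2)^{\frac{s-1}{R+s-1}},&\text{if } p_1\le p\le p_2,\\
pn^{r-R/s},&\text{if } p\ge p_2.
\end{cases}$$
\end{theorem}

For $r=3$ the last range overlaps with results of~\cite{NS2} on dense hosts. Together the two theorems locate the threshold.

\begin{corollary}
Let $t\ge(s+1)!$. Then \eqref{eq:three} holds a.a.s.\ for every $p\gg n^{-r}$ if and only if $\binom r2>s$.
\end{corollary}

\begin{proof}
Suppose that $R>s$. If (a) fails, then $r\le s+1$, so $t\ge rs$ and (b) holds. Either way Theorem~\ref{thm:A} applies.

Suppose that $R\le s$, and take $p=p_1$. Theorem~\ref{thm:B} gives the exponent $2-1/s-\alpha_1(s-1)/s$. This is larger than $\mu$, since $\alpha_1<(s-1)/(st-1)$. It also exceeds $\log_n(p_1n^{r-1})$ by at least $\alpha_1R/s>0$.
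\end{proof}

Thus for $R=s$ the formula fails even though $\ex(n,\Kst)\approx n^{r-1}$.

\section{Notation}
From now on $F=\Kst$, $n$ is large, and logarithms are to base $2$ unless a base is shown. The degree $d_H(z)$ of a set $z$ is the number of edges of $H$ containing it, and $\Delta_q(H)$ is the largest degree of a $q$-set. The \emph{shadow} of $H$ is the graph of pairs of positive degree. If $G$ has an $r$-partition $V_1,\dots,V_r$ and $I\subseteq[r]$, then $\partial_I$ is the set of projections of its edges to $\prod_{i\in I}V_i$.

Put $L=2r^2s^2t^2$. An $r$-graph is \emph{full} if each $(r-1)$-set has degree $0$ or at least $L$. Given $H$, repeatedly choose an $(r-1)$-set of positive degree less than $L$, delete the edges containing it, and \emph{assign} them to it. What remains is the \emph{core} of $H$. It is full, and at most $L\binom n{r-1}$ edges have been deleted.

We call $H$ \emph{$(m,A)$-rich} if there is a random copy $\mathbf F$ of $F$ in $H$ such that every nonempty $\sigma\subseteq E(H)$ satisfies
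$$\Prob(\sigma\subseteq\mathbf F)\le\frac A{e(H)}\left(\frac m{e(H)}\right)^{|\sigma|-1}.$$
If $H'\subseteq H$ is $(m,A)$-rich and $e(H)\le\lambda e(H')$, then $H$ is $(m,\lambda^{st}A)$-rich.

We use the parameters
$$\theta=\frac{s-1}{t-1},\qquad \alpha_0=\frac{s-1}{st-1},\qquad \mu(\alpha)=2-\frac1s-\frac{(s-1)\alpha}s,$$
$$\omega_j=j-\frac{j(j-1)}{s+t},\qquad \psi=\frac1{s+\theta}\sum_{j=1}^{r-1}\omega_{\min\{j,s\}}.$$
Note that $\mu(\alpha_0)=\mu$ and that $0=\omega_0<1=\omega_1<\dots<\omega_s$. If $R\le s$, then $r\le s$ and $0<\alpha_1<\alpha_0$.

\section{Tools}

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be a sum of independent indicator variables, $0<\eps\le1$, $\lambda\ge\E X$ and $x\ge0$. Then $\Prob(X\ge(1+\eps)\lambda+x)\le(1+\eps)^{-x}$ and $\Prob(|X-\E X|\ge\eps\E X)\le2e^{-\eps^2\E X/3}$.
\end{lemma}

We need the container theorem of~\cite{BMS,ST} in the following form.

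\begin{theorem}[{\cite[Theorem 4.2]{MS}}]\label{thm:cont}
For each $\kappa\ge2$ and every sufficiently small $\eta>0$ the following holds. Let $\mathcal S$ be a $\kappa$-graph with $N$ vertices and average degree $d$, and let $0<\tau<1/2$ satisfy $\sum_{q=2}^\kappa\Delta_q(\mathcal S)/(d\tau^{q-1})\le\eta$. Then there are at most $\exp(\tau N\ln(1/\tau)/\eta)$ vertex sets, each spanning at most $(1-\eta)e(\mathcal S)$ edges, such that every independent set lies in one of them.
\end{theorem}

\begin{theorem}[\cite{AS}]\label{thm:AS}
If $k\ge2$ and $t\ge s\ge k-1$, then a $K_{s,t}$-free graph on $n$ vertices has $O(n^{k-\binom k2/s})$ copies of $K_k$. This order is attained if $t>(s-1)!$ and either $s\ge2k-2$ or $k=3$.
\end{theorem}

An \emph{$M$-box} is a complete $k$-partite $k$-graph with parts of size $M$.

\begin{theorem}\label{thm:box}
Fix $k$ and $M$.
\begin{itemize}
\item[(i)] {\rm(\cite{ES})} A $k$-graph with $n$ vertices and $\Omega(n^k)$ edges contains $\Omega(n^{kM})$ $M$-boxes.
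\item[(ii)] {\rm(\cite{Rado})} If $M'$ is large enough, then every colouring $\phi$ of the edges of an $M'$-box is \emph{canonical} on some $M$-box inside it. That is, for some $I\subseteq[k]$, two of its edges have the same colour exactly when they agree in all coordinates from $I$.
\end{itemize}
\end{theorem}

\section{Proofs}
We first show that full $r$-graphs with enough edges are rich, which is the heart of the paper. We then treat $r$-graphs with a small core, build containers, and pass to $\Gnp$.

\begin{theorem}\label{thm:super}
There is a constant $C_1$ with the following property. Suppose that either
\begin{itemize}
\item[(i)] $\alpha=\alpha_0$ and $\Phi=r-\psi$, or
\item[(ii)] $R\le s$, $(\log n)^{C_1}\le n^\alpha\le n^{\alpha_1}$ and $\Phi=r-R(1-\alpha)/s$.
\end{itemize}
Then every full $r$-graph $H$ on $n$ vertices with $e(H)\ge(\log n)^{C_1}n^\Phi$ is $(n^{\mu(\alpha)},A)$-rich for some $A\lesssim1$.
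\end{theorem}

\begin{proof}
The constants implicit in $\lesssim$ will not depend on $\alpha$ or $C_1$, and we take $C_1$ large compared with them.

We start with the regularisation of~\cite{MY}, applied to sets of all sizes. Take an $r$-partite $H_1\subseteq H$ with at least $r!\,e(H)/r^r$ edges. The \emph{type} of an edge $e$ is the list of the numbers $\lfloor\log d_{H_1}(e_I)\rfloor$ over nonempty $I\subseteq[r]$, where $e_I$ is its projection. There are at most $T=(r\log n+1)^{2^r}$ types. Let $H_2$ consist of the edges of a most common type. Then there are numbers $D_I$ with $D_I\le d_{H_1}(e_I)<2D_I$ for all $e\in H_2$, and $H_2$ has at most $e(H_1)/D_I$ projections to $I$.

As long as some projection to some $I$ has positive degree below $D_I/(2^{r+1}T)$, delete the edges containing it. This removes at most $e(H_1)/(2T)\le e(H_2)/2$ edges. In the remaining $r$-graph $G$, every member of $\partial_I$ has degree $\approx D_I$.

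Let $X=(X_1,\dots,X_r)$ be a uniformly random edge of $G$. Let $h(I)$ be the Shannon entropy of $X_I$, with logarithms to base $n$, and put $h(i\mid I)=h(I\cup\{i\})-h(I)$. This quantity lies in $[0,1]$ and does not increase when $I$ is enlarged. Since $n^{-h(I)}$ is a weighted geometric mean of the numbers $\Prob(X_I=z)$, we have:
\begin{itemize}
\item[(P1)] $e(G)\gtrsim e(H)$, and hence $e(G)>n^\Phi$;
\item[(P2)] $\Prob(X_I=z)\approx n^{-h(I)}$ for all $z\in\partial_I$. Consequently, given $X_I=z$, each possible value of $X_i$ has probability $\approx n^{-h(i\mid I)}$.
\end{itemize}

Number the parts so that $\{1,2\}$ has the largest entropy among pairs and $h(\{1\})\ge h(\{2\})$, and so that for $j\ge2$ the index $j+1$ maximises $h(i\mid[j])$ over $i>j$. Put $x_j=h(j+1\mid[j])$ for $0\le j\le r-1$. Then:
\begin{itemize}
\item[(P3)] $h(i\mid[j])\le x_j$ whenever $i>j\ge1$, and also for $(i,j)=(2,0)$;
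\item[(P4)] $1\ge x_0\ge x_1\ge\dots\ge x_{r-1}$ and $\sum_jx_j=\log_ne(G)$.
\end{itemize}
Let $\beta=\max\{\alpha,\ x_0+x_1-\mu(\alpha)\}$. Every pair of parts has entropy at most $\mu(\alpha)+\beta$, so by (P2):
\begin{itemize}
\item[(P5)] every pair $f$ in the shadow of $G$ has $d_G(f)\gtrsim e(G)\,n^{-\mu(\alpha)-\beta}$.
\end{itemize}

For $0\le j\le\min\{r-2,s-1\}$ put
$$c_j=(s-j)x_{j+1}-(s-j-1)x_j\le x_{j+1}.$$
We will see that $n^{c_j}$ is essentially a lower bound for the number of common neighbours of a typical $(s-j)$-tuple in the link of a $j$-set. Call $j$ \emph{good} if
\begin{equation}\label{eq:good}
c_j\ge\beta\qquad\text{and}\qquad(s-1)x_{j+1}+(t-1)c_j\ge(st-1)\beta.
\end{equation}

\begin{claim}
Some $j$ is good.
\end{claim}
\begin{proof}
Suppose first that $\beta>\alpha$, so that $x_0+x_1=\mu(\alpha)+\beta$. As $\alpha\le\alpha_0$, we have $\mu(\alpha)-1\ge(t-1)\alpha$. Using $x_0\le1$, we get
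$$c_0=s(x_0+x_1)-(2s-1)x_0\ge s\beta-(s-1)\alpha,\qquad x_1\ge\beta+(t-1)\alpha.$$
These give both inequalities in \eqref{eq:good} for $j=0$.

Now suppose that $\beta=\alpha$ and that no $j$ is good. Then $c_j<\alpha+\theta\max\{0,t\alpha-x_{j+1}\}$ for every $j$. With $y_j=1-x_j$ and $\gamma=(1-\alpha)/s$, this reads
\begin{equation}\label{eq:rec}
(s-j)y_{j+1}+\theta\max\{0,\ y_{j+1}-(1-t\alpha)\}>s\gamma+(s-j-1)y_j.
\end{equation}
The left side increases with $y_{j+1}$, and the right side does not decrease with $y_j$. So if a sequence starting at $0$ satisfies \eqref{eq:rec} with $\le$ in place of $>$, then by induction it is a lower bound for $(y_j)$.

In case (ii), the condition $\alpha\le\alpha_1$ says that $1-t\alpha\ge(r-1)\gamma$. For the sequence $(j\gamma)_{j\le r-1}$ the maximum in \eqref{eq:rec} is therefore zero, and both sides equal $(s-j)(j+1)\gamma$. Hence $\sum_jy_j\ge R\gamma=r-\Phi$.

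In case (i) we have $\gamma=1-t\alpha_0=1/(s+\theta)$. For the sequence $(\gamma\omega_j)$, the left side of \eqref{eq:rec} minus the right side equals
$$\gamma j\left(\theta-\frac2{s+t}\Big(s-j+\theta+\frac{(1+\theta)(j-1)}2\Big)\right).$$
As $\theta\le1$, the inner bracket is smallest at $j=s-1$, where it is $s(1+\theta)/2$. Since $\theta t\le s$, we have $\theta\le s(1+\theta)/(s+t)$, so the difference is at most $0$. Thus $y_j\ge\gamma\omega_j$ for $j\le\min\{r-1,s\}$. The $y_j$ are nondecreasing, so $\sum_jy_j\ge\psi=r-\Phi$.

In both cases (P4) gives $e(G)\le n^\Phi$, contrary to (P1).
\end{proof}

Fix a good $j$. We choose a random homomorphic copy of $K_{s,t}$ in the shadow of $G$, in three steps.
\begin{itemize}
\item Choose $(u_1,\dots,u_j,b_1)$ with the law of $X_{[j+1]}$, and write $z=(u_1,\dots,u_j)$.
\item Choose $u_{j+1},\dots,u_s$ independently, each with the law of $X_{j+2}$ given $X_{[j+1]}=(z,b_1)$. Write $u=(u_1,\dots,u_s)$.
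\item Given $u$, let $b_2,\dots,b_t$ be conditionally independent copies of $b_1$.
\end{itemize}
Given $u$, the possible values of $b_1$ form the set
$$B=\{b\in V_{j+1}:(z,b,u_i)\in\partial_{[j+2]}\text{ for all }i>j\}.$$
In particular all $st$ pairs $u_ib_{i'}$ lie in the shadow. By (P2), each possible value of $(u,b_1)$ has probability
\begin{equation}\label{eq:atom}
\approx n^{-h([j])-x_j-(s-j)x_{j+1}},
\end{equation}
so given $u$, each element of $B$ has probability $\approx1/|B|$.

\begin{claim}\label{cl:E}
There is $M\gtrsim n^{c_j}$ such that the following event $\mathcal E$ has probability at least $1/2$: $|B|\ge M$, and the $s+t$ chosen vertices are distinct.
\end{claim}
\begin{proof}
By (P2) and (P3), $u$ has $\lesssim n^{h([j])+(s-j)x_j}$ possible values. Together with \eqref{eq:atom}, this gives $\Prob(|B|<M)\lesssim Mn^{-c_j}$ for every $M$. So we can choose $M\approx n^{c_j}$ making this probability at most $1/4$.

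Vertices from different parts are distinct. Two of $u_{j+1},\dots,u_s$ coincide with probability $\lesssim n^{-x_{j+1}}$. Given a value of $u$ with $|B|\ge M$, two of the $b_i$ coincide with probability $\lesssim n^{-c_j}$. Finally, $n^{x_{j+1}}\ge n^{c_j}\ge n^\alpha\ge(\log n)^{C_1}$, so these probabilities are $o(1)$.
\end{proof}

\begin{claim}\label{cl:spread}
Let $U\subseteq[s]$ and $W\subseteq[t]$ have sizes $k,\ell\ge1$, let $v=\min U$, and let $w\in W$. Prescribe values for $(u_i)_{i\in U}$ and $(b_i)_{i\in W}$, and let $f$ be the pair prescribed for $u_vb_w$. The probability that $\mathcal E$ holds and all these values are taken is
$$\lesssim\frac{d_G(f)}{e(G)}\,n^{-(k\ell-1)\beta}.$$
\end{claim}
\begin{proof}
The $b_i$ are exchangeable given $u$, so assume that $w=1$. The pair $u_vb_1$ is distributed as two coordinates of $X$, so it equals $f$ with probability at most $d_G(f)/e(G)$.

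Now expose the other $u_i$ with $i\in U$, in increasing order. We show that each takes its prescribed value with conditional probability $\lesssim n^{-x_{j+1}}$. For $i>j$ this holds even after conditioning on $z$. For $2\le i\le j$ it follows from (P2), because for $I\subseteq[i-1]$ we have
\begin{align*}
h(i\mid I\cup\{j+1\})&\ge h(i\mid[i-1]\cup\{j+1\})\\
&=x_{i-1}+h(j+1\mid[i])-h(j+1\mid[i-1])\ \ge\ h(j+1\mid[i])\ \ge\ x_j,
\end{align*}
where we used (P3). Finally, given $u$ and $b_1$ with $|B|\ge M$, the other $\ell-1$ vertices take their values with probability $\lesssim n^{-(\ell-1)c_j}$.

It remains to check that $(k-1)x_{j+1}+(\ell-1)c_j\ge(k\ell-1)\beta$. Both sides are affine in each of $k$ and $\ell$, so it suffices to consider $k\in\{1,s\}$ and $\ell\in\{1,t\}$. These four cases follow from \eqref{eq:good} and $x_{j+1}\ge c_j$.
\end{proof}

We now extend the copy. For each of the $st$ pairs $f=u_ib_{i'}$, independently choose a uniformly random edge of $H$ containing $f$. A given vertex $y\notin f$ lies in this edge with probability at most $(r-2)/L$. Indeed, as $H$ is full, in each edge containing $f\cup\{y\}$ the vertex $y$ can be replaced in at least $L$ ways (counting $y$ itself), and each edge containing $f$ arises at most $r-2$ times.

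Since $F$ has at most $rst$ vertices, the choice of $L$ shows that, given $\mathcal E$, the chosen edges form a copy of $F$ with probability at least $1/2$. Let $\mathbf F$ be this copy, conditioned on $\mathcal E$ and on success. By Claim~\ref{cl:E}, the conditioning multiplies probabilities by at most $4$.

Let $\sigma$ be a set of $q$ edges of $H$. There are $O(1)$ ways to match $\sigma$ with a set $Q\subseteq[s]\times[t]$, and to say which vertices of each edge play $u_i$ and $b_{i'}$. Fix one of them, and let $f_1,\dots,f_q$ be the resulting pairs, which we may assume lie in the shadow of $G$. Let $U$ and $W$ be the projections of $Q$, so that $k\ell\ge q$. Number the pairs so that $f_1$ corresponds to an element of $Q$ with first coordinate $\min U$. By Claim~\ref{cl:spread} and (P5), this choice contributes
$$\lesssim\frac{d_G(f_1)}{e(G)}\,n^{-(q-1)\beta}\prod_{i=1}^q\frac1{d_H(f_i)}\ \lesssim\ \frac1{e(G)}\left(\frac{n^{\mu(\alpha)}}{e(G)}\right)^{q-1}$$
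to $\Prob(\sigma\subseteq\mathbf F)$, since $d_H(f_i)\ge d_G(f_i)$. Now (P1) completes the proof.
\end{proof}

\begin{lemma}\label{lem:psi}
Each of the conditions (a), (b), (c) in Theorem~\ref{thm:A} implies $\psi>1$.
\end{lemma}
\begin{proof}
Write $\Psi=(s+\theta)\psi$. We need $\Psi>s+\theta$. For $k\le s+1$ we have
\begin{equation}\label{eq:sum}
\omega_1+\dots+\omega_{k-1}=\binom k2-\frac2{s+t}\binom k3.
\end{equation}
In case (c) this gives $\Psi=3-2/(t+2)>2+1/(t-1)$, or $\Psi=6-8/(t+3)>4$, as required.

Otherwise let $k$ be the least integer with $\binom k2>s$. Then $3\le k\le s+1$, the number $\rho=\binom{k-1}2/s$ is at most $1$, and $\binom k3=ks\rho/3$. In case (b) we have $r\ge k$ and $t\ge ks$, so $\Psi>s+1-2/3\ge s+\theta$. In case (a) we have $r\ge k+1$, so $\Psi$ is at least the sum \eqref{eq:sum} plus $\omega_{k-1}$. As $s+t\ge2s$, this gives
$$\Psi\ge s+1+(k-1)-(1+k/3)\rho>s+1\ge s+\theta.$$
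The strict inequality is clear for $k\ge4$, while for $k=3$ we have $s=2$ and $\rho=1/2$.
\end{proof}

The next result gives the leading constant. The use of canonical colourings in its proof comes from~\cite{KMV1}.

\begin{theorem}\label{thm:sharp}
Let $r\ge4$, $\psi>1$ and $\eps>0$. For $n$ large in terms of $\eps$, every $r$-graph $H$ on $n$ vertices with $e(H)\ge(s-1+\eps)\binom n{r-1}$ is $(n^\mu,A)$-rich for some $A\lesssim1$.
\end{theorem}
\begin{proof}
Constants depending on $\eps$ are absorbed by a factor $\log n$. If the core of $H$ has at least $\frac\eps2\binom n{r-1}$ edges, then it contains a constant proportion of the edges of $H$. As $\psi>1$, we can apply Theorem~\ref{thm:super}(i) to it.

Otherwise $e(H)=O(n^{r-1})$, and at least $\frac\eps{2L}\binom n{r-1}$ of the $(r-1)$-sets $f$ are assigned $s$ or more edges. For each such $f$, choose $s$ of these edges and write them as $f\cup\{\phi_i(f)\}$ for $i\in[s]$. Call $f$ their \emph{base}. A random partition gives disjoint sets $V_1,\dots,V_r$ and $\Omega(n^{r-1})$ such bases that are transversals of $V_1,\dots,V_{r-1}$ and have all $\phi_i(f)$ in $V_r$.

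By Theorem~\ref{thm:box}(i), these bases form $\Omega(n^{(r-1)M})$ $M$-boxes, where $M$ is a large constant. By $s$ applications of Theorem~\ref{thm:box}(ii), each of these contains an $st$-box on which every $\phi_i$ is canonical, say with index set $I_i$. In this box we find a copy of $F$ as follows.
\begin{itemize}
\item Suppose that some $I_i$ is nonempty, say $3\in I_i$. Take a copy of $K_{s,t}^{(r-1)}$ whose underlying $K_{s,t}$ lies between $V_1$ and $V_2$. Its edges $f$ differ in the third coordinate, so the vertices $\phi_i(f)$ are distinct. Adding them gives $F$.
\item Suppose that every $I_i$ is empty. Then the $\phi_i$ are constant, with distinct values $u_1,\dots,u_s$. Take $t$ vertices $b_w\in V_1$ of the box, and for each $(i,w)$ a base through $b_w$, with these bases otherwise disjoint. Adding $u_i$ to the base for $(i,w)$ gives $F$.
\end{itemize}
If $q$ edges of $K_{s,t}$ span $k$ and $\ell$ vertices on the two sides, then $k+\ell-2\ge(k\ell-1)(2-\mu)\ge(q-1)(2-\mu)$. As before, it suffices to check the first inequality for $k\in\{1,s\}$ and $\ell\in\{1,t\}$. So the bases of any $q$ edges of our copy span at least $2+(q-1)(2-\mu)+q(r-3)$ vertices in the first case. In the second case they span at least $1+q(r-2)$. Both numbers are at least
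$$v_q=(r-1)+(q-1)(r-1-\mu).$$

Fix one such copy in each $M$-box, and let $\mathbf F$ be the copy in a uniformly random $M$-box. An edge determines its base, and $v$ given vertices lie in the random box with probability $O(n^{-v})$. Hence $\Prob(\sigma\subseteq\mathbf F)=O(n^{-v_{|\sigma|}})$. This is the required bound, because $e(H)=O(n^{r-1})$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $1\le m\le n^{2-1/s}$, $N_0\ge\binom n{r-1}$ and $1\le A\lesssim1$. Suppose that every $r$-graph on $[n]$ with more than $N_0$ edges is $(m,A)$-rich. Then there is a family $\mathcal C$ of $r$-graphs on $[n]$, each with at most $N_0$ edges, such that $\log|\mathcal C|\lesssim m$ and every $F$-free $r$-graph on $[n]$ lies in a member of $\mathcal C$. Moreover, for each fixed $\eps\in(0,1]$ and every $p$, a.a.s.
\begin{equation}\label{eq:random}
\ex(\Gnp,F)\le(1+\eps)pN_0+m(\log n)^{C_2},
\end{equation}
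where $C_2$ does not depend on $\eps$.
\end{theorem}
\begin{proof}
Let $H$ have $N>N_0$ edges, and put $\kappa=st$ and $D=N/m=\Omega(n^{1/s})$. Form a $\kappa$-graph $\mathcal S$ on $E(H)$ by including each copy $F'$ of $F$ independently with probability $\Prob(\mathbf F=F')\,ND^{\kappa-1}/A$. By richness this is at most $1$, and each $q$-set has expected degree at most $D^{\kappa-q}$. By Lemma~\ref{lem:chernoff} and a union bound, we can choose $\mathcal S$ with
$$e(\mathcal S)\ge\frac{ND^{\kappa-1}}{2A},\qquad\Delta_q(\mathcal S)\le D^{\kappa-q}(\log n)^2\quad\text{for }1\le q\le\kappa.$$
Take $\tau=A(\log n)^3/D<1/2$. Each term of the sum in Theorem~\ref{thm:cont} is at most $1/\log n$, so that theorem applies with a fixed $\eta$. It covers the $F$-free subgraphs of $H$ by $\exp(O(Am(\log n)^4))$ subgraphs. Each of these omits at least $\eta e(\mathcal S)/\Delta_1(\mathcal S)\ge\eta N/(2A(\log n)^2)$ edges of $H$.

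Start from the complete $r$-graph, and repeat this step on every member with more than $N_0$ edges. The process stops after $O(A(\log n)^3)$ rounds and gives $\mathcal C$.

Finally, by Lemma~\ref{lem:chernoff}, the probability that some member of $\mathcal C$ contains at least $(1+\eps)pN_0+x$ edges of $\Gnp$ is at most $|\mathcal C|(1+\eps)^{-x}$. This tends to $0$ for $x=m(\log n)^{C_2}$ when $C_2$ is large.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:B}]
For small $p$ we use $\ex(\Gnp,F)\le e(\Gnp)$. Let $\alpha$ and $\Phi$ be as in Theorem~\ref{thm:super}. If $H$ has more than $N_0=2Ln^{r-1}+2(\log n)^{C_1}n^\Phi$ edges, then its core contains at least half of them and satisfies the hypothesis of that theorem. So \eqref{eq:random} shows that a.a.s.
\begin{equation}\label{eq:upper}
\ex(\Gnp,F)\le4Lpn^{r-1}+4p(\log n)^{C_1}n^\Phi+n^{\mu(\alpha)}(\log n)^{C_2}.
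\end{equation}

For Theorem~\ref{thm:A}, take $\alpha=\alpha_0$. Then $\Phi<r-1$ by Lemma~\ref{lem:psi}, and \eqref{eq:upper} gives the second and third ranges. If $r\ge4$, then Theorem~\ref{thm:sharp} allows us to take $m=n^\mu$ and $N_0=(s-1+\eps)\binom n{r-1}$ in Theorem~\ref{thm:count}, for any fixed $\eps>0$. Now \eqref{eq:random} gives the leading constant, provided that $C>C_2$. The number of $F$-free $r$-graphs is at most $|\mathcal C|2^{N_0}$, which gives the counting statement.

For Theorem~\ref{thm:B}, first let $p_1\le p\le p_2$, and write $p=p_2n^{-\alpha'(R+s-1)/s}$ with $0\le\alpha'\le\alpha_1$. Then
$$pn^{r-R(1-\alpha')/s}=n^{\mu(\alpha')}=n^{2-1/s}(p/p_2)^{\frac{s-1}{R+s-1}}.$$
Apply \eqref{eq:upper} in case (ii), with $n^\alpha=\max\{n^{\alpha'},(\log n)^{C_1}\}$, noting that $\Phi\ge r-1$. For $p\ge p_2$, apply it with $n^\alpha=(\log n)^{C_1}$.

Finally, take $\alpha=\alpha_0$. Here $\psi\le R/(s+\theta)<1$, so \eqref{eq:upper} is $\lesssim n^\mu$ for $p\le p_0=n^{\mu-r+\psi}$. We have $\alpha_0\le1/t$ and $\alpha_1\ge(s-r+1)/(st)$, so $\alpha_0-\alpha_1\le r/(st)$. Also $2\binom r3\le2rs/3$. Hence by \eqref{eq:sum},
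$$\log_n\frac{p_1}{p_0}=(\alpha_0-\alpha_1)\frac{R+s-1}s+\frac{2\binom r3}{(s+\theta)(s+t)}\le\frac{2r}{st}+\frac{2r}{3t}<\frac{2r}t.$$
So $p\le p_0$ throughout the first range of Theorem~\ref{thm:B}.
\end{proof}

\subsection{Lower bounds}
We use freely that $\ex(\Gnp,F)$ is stochastically increasing in $p$. The first proposition is standard.

\begin{proposition}\label{prop:easy}
If $n^{-r}\ll p\ll n^{\mu-r}$, then a.a.s.\ $\ex(\Gnp,F)=(1+o(1))p\binom nr$. If $p\gg n^{1-r}$, then a.a.s.\ $\ex(\Gnp,F)\ge(s-1-o(1))p\binom n{r-1}$.
\end{proposition}
\begin{proof}
The expected number of copies of $F$ is $O(n^{s+t+st(r-2)}p^{st})=O(pn^r(pn^{r-\mu})^{st-1})$. In the first range this is $o(pn^r)$, and we delete an edge from each copy.

The $r$-graph $F$ has $s$ disjoint edges, so the $(s-1+o(1))\binom n{r-1}$ sets of size $r$ that meet $[s-1]$ form an $F$-free $r$-graph. Now apply Lemma~\ref{lem:chernoff}.
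\end{proof}

Taking $p=n^{\mu-r}/\log n$ gives $\ex(\Gnp,F)\gtrsim n^\mu$ for all larger $p$. Counting the subgraphs of the second construction completes the proof of Theorem~\ref{thm:A}. For Theorem~\ref{thm:B} we need evenly spread cliques.

\begin{lemma}\label{lem:base}
Let $R\le s$ and $t>(s-1)!$. For every large $k$ there are a $K_{s,t}$-free graph $\Gamma$ on $k$ vertices and a family $\mathcal K$ of $\Omega(k^{r-R/s})$ of its $r$-cliques, such that each edge lies in $O(k^{r-2-(R-1)/s})$ members of $\mathcal K$.
\end{lemma}
\begin{proof}
Either $r=3$ or $s\ge R\ge2r-2$, so Theorem~\ref{thm:AS} gives $\Gamma$ with $\Omega(k^{r-R/s})$ $r$-cliques. Let $D(uv)$ be the number of common neighbours of the ends of an edge $uv$. These span no $K_{s-2,t}$. So by Theorem~\ref{thm:AS} (or trivially, if $r=3$), the edge $uv$ lies in $O(D(uv)^g)$ $r$-cliques, where
$$g=r-2-\binom{r-2}2\Big/(s-2),\qquad 0<g\le s-2,\qquad(1-2/s)g=r-2-(R-1)/s.$$
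Since $\Gamma$ is $K_{s,t}$-free,
$$\sum_u\binom{d(u)}s\le t\binom ks\qquad\text{and}\qquad\sum_{v\in N(u)}\binom{D(uv)}{s-1}\le t\binom{d(u)}{s-1}\quad\text{for each }u.$$
H\"older's inequality now gives $\sum_{uv}\binom{D(uv)}{s-1}=O(k^{s-1+1/s})$.

For a constant $\lambda\ge s$, call an edge $uv$ heavy if $D(uv)>\lambda k^{1-2/s}$. The sum of $D(uv)^g$ over heavy edges is
$$O\big((\lambda k^{1-2/s})^{g-s+1}k^{s-1+1/s}\big)=O(k^{r-R/s}/\lambda),$$
with implied constants independent of $\lambda$. Take $\lambda$ large, and let $\mathcal K$ consist of the cliques with no heavy edge.
\end{proof}

The next construction adapts the blow-ups with matchings used in~\cite{MS,MY}.

\begin{proposition}\label{prop:blow}
Let $R\le s$ and $t>(s-1)!$. Then a.a.s.\ $\ex(\Gnp,F)=\Omega(pn^{r-R/s})$ if $p\ge p_2$, and $\ex(\Gnp,F)\gtrsim n^{2-1/s}(p/p_2)^{(s-1)/(R+s-1)}$ if $p_1\le p\le p_2$.
\end{proposition}
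\begin{proof}
An $r$-graph whose shadow is $K_{s,t}$-free is $F$-free. For $p\ge p_2$, take $k=n$ in Lemma~\ref{lem:base} and keep the members of $\mathcal K$ that are edges of $\Gnp$.

For $p_1\le p\le p_2$, let $a=\lceil(p_2/p)^{s/(R+s-1)}\rceil$ and $k=\lfloor n/a\rfloor$. Replace the vertices of $\Gamma$ by disjoint classes of size $a$ in $[n]$. Let $\mathcal K'$ consist of the $N=|\mathcal K|a^r$ transversals of members of $\mathcal K$. Two members of $\mathcal K'$ \emph{conflict} if they share a vertex and both meet some class not containing that vertex. Each member conflicts with at most $D$ others, for some
$$D=\Theta(k^{r-2-(R-1)/s}a^{r-1})=\Theta(1/p).$$

Let $p'=1/(D\log n)\le p$. A.a.s.\ $G_{n,p'}^{(r)}$ contains $(1+o(1))p'N$ members of $\mathcal K'$. The expected number of conflicting pairs among them is at most $NDp'^2=p'N/\log n$. So a.a.s.\ there is a conflict-free subfamily of size
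$$(1-o(1))p'N\gtrsim ak^{2-1/s}=\Theta\big(n^{2-1/s}(p/p_2)^{\frac{s-1}{R+s-1}}\big).$$
In its shadow, each vertex has no neighbour in its own class and at most one in any other class. Any two vertices of $K_{s,t}$ are adjacent or have a common neighbour. So a copy of $K_{s,t}$ in the shadow would use $s+t$ different classes, and would give a copy in $\Gamma$. Hence the subfamily is $F$-free.
\end{proof}

Propositions~\ref{prop:easy} and~\ref{prop:blow} complete the proof of Theorem~\ref{thm:B}.

\section{Concluding remarks}
Theorem~\ref{thm:B} leaves the interval $p_1n^{-2r/t}<p<p_1$ open. By monotonicity, the exponent there lies between $\mu$ and $\mu(\alpha_1)\le\mu+r/(st)$. The loss arises in \eqref{eq:rec}: a copy of $K_{s,t}$ found inside a link has fewer choices for its small side than one found in the whole shadow. We do not know whether some construction can exploit this.

For fixed $s$, Theorem~\ref{thm:A} covers all $t\ge s$ and all $r$ with $R>s$, except for finitely many $t$ at the least such $r$. Its proof uses only that $\psi>1$, which settles further cases. For $r=3$ and $s=t=2$ we have $\psi=5/6$, so we say nothing new about the conjecture of~\cite{MY} on the linear $4$-cycle. Part (c) shows that the analogous formula does hold for $K_{2,t}^{(3)}$ whenever $t\ge3$.

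For small $t$ we have not shown that the condition $R>s$ is necessary, since our constructions need extremal $K_{s,t}$-free graphs. It also remains to find the correct power of $\log n$ in the middle range of Theorem~\ref{thm:A}.

\end{document}
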